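\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{On blowup of critical Lorentz norms for the Navier--Stokes equations: a proof without pressure estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, using neither pressure estimates nor partial regularity theory, of the theorem of Barker and Seregin that the $L^{3,q}$ norm, $q<\infty$, of a Navier--Stokes flow in $\R^3$ or $\R^3_+$ tends to infinity at a blowup time.
\end{abstract}

\section{Introduction}

Let $\Omega$ be $\R^3$ or $\R^3_+=\{x_3>0\}$. This note concerns the Navier--Stokes system
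\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla p,\qquad \dv v=0
\end{equation}
in $\Omega\times]0,\infty[$, with the conditions
\begin{equation}\label{data}
v|_{\partial\Omega}=0,\qquad v(\cdot,0)=v_0\in C^\infty_0(\Omega),\qquad \dv v_0=0.
\end{equation}
The problem has a global weak Leray--Hopf solution $v$, which is weakly continuous in time with values in $L_2(\Omega)$ and is bounded for a short time. If $v$ is bounded up to time $T'$, then it is smooth in $\Omega\times]0,T'[$, it belongs to $C([0,T'];H^1_0(\Omega))$, and $\partial_tv,\nabla^2v\in L_2(\Omega\times]0,T'[)$. For these classical facts see \cite{Leray}, \cite{Heywood} and \cite{Sohr}.

\begin{definition}
A finite $T>0$ is a blowup time if $v$ is bounded in $\Omega\times]0,T'[$ for every $T'<T$, while $\|v(\cdot,t)\|_{L_\infty(\Omega)}\to\infty$ as $t\uparrow T$.
\end{definition}

Local solvability in $L_r$, $3<r<\infty$, gives the following necessary condition for blowup:
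\begin{equation}\label{rate}
\|v(\cdot,t)\|_{L_r(\Omega)}\ge c_r(T-t)^{-\frac{r-3}{2r}},\qquad 0<t<T,
\end{equation}
with $c_r>0$. It is due to Leray \cite{Leray} in $\R^3$ and to Giga \cite{Giga} in $\R^3_+$. The scale-invariant case $r=3$ is much harder. Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} proved that the $L_3(\R^3)$ norm is unbounded near $T$; see \cite{Ser05} for the half-space and \cite{Phuc} for Lorentz norms. Seregin \cite{Ser12} showed that the $L_3(\R^3)$ norm in fact tends to infinity. Barker and Seregin extended this to $\R^3_+$ in \cite{BS1}, and then obtained the following result in \cite{BS2}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $\Omega=\R^3$ or $\R^3_+$ and $3\le q<\infty$. If $T$ is a blowup time, then
$$\lim_{t\uparrow T}\|v(\cdot,t)\|_{L^{3,q}(\Omega)}=\infty.$$
\end{theorem}

Here the Lorentz space $L^{3,q}(\Omega)$ is defined by the quasinorm
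$$\|f\|_{L^{3,q}(\Omega)}=\Big(3\int_0^\infty\big(\alpha^3d_f(\alpha)\big)^{\frac q3}\,\frac{d\alpha}{\alpha}\Big)^{\frac1q},\qquad d_f(\alpha)=|\{|f|>\alpha\}|.$$
For $3\le q<\infty$ it is reflexive. Since $d_f$ is nonincreasing, integration over $]\alpha/2,\alpha[$ shows that every $f\in L^{3,q}(\Omega)$ satisfies
\begin{equation}\label{lorentz}
\alpha^3d_f(\alpha)\le c_q\|f\|^3_{L^{3,q}(\Omega)},\qquad \lim_{\alpha\to\infty}\alpha^3d_f(\alpha)=0.
\end{equation}

In \cite{BS1} and \cite{BS2}, the solution is rescaled around a singular point, with separate scenarios for interior and boundary points. The pressure is split into several parts, which are bounded by coercive estimates for the Stokes system, and the limit is shown to be a suitable weak solution. Interior and boundary $\varepsilon$-regularity, together with local boundary regularity for the Stokes system, show that the limit is nontrivial and is regular far from the origin. The backward uniqueness and unique continuation theorems of \cite{ESS} then give a contradiction. The later treatments of the boundary case by Maekawa, Miura and Prange \cite{MMP} and by Albritton and Barker \cite{AB} follow the same general scheme. Tao's quantitative form \cite{Tao21} of the result of \cite{ESS} takes another route, but it concerns $\R^3$ and assumes a bound at all times.

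We keep from \cite{BS2} the rescaling, the energy estimate based on Calder\'on's splitting \cite{Calderon}, and the vanishing of the final profile. We also keep the central idea of \cite{ESS}, which is to apply backward uniqueness to the vorticity. The remaining machinery is replaced by three short arguments.

First, all the regularity we need comes from one interior enstrophy estimate for smooth solutions, Lemma \ref{reg}. Its Lipschitz weight on a shrinking ball, and the averaging over the initial radius, are taken from Tao \cite[Theorem 10.1]{Tao13}. There the ball shrinks at a speed given by the $L_\infty$ norm of the velocity, which requires a separate global estimate. Here the speed is essentially the local dissipation rate, and a mean value inequality disposes of the nonlinear term. For pressure-free criteria proved with Wolf's local pressure projection, see \cite{CW} and the references there.

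Second, we prove the backward uniqueness theorem of \cite{ESS}, for bounded solutions, with one explicit weight (Lemma \ref{BU}). The underlying identity is the usual Carleman commutator identity, in the form of \cite[Lemma 4.1]{Tao21}. That one Carleman inequality can suffice was shown earlier by Wu and Zhang \cite{WZ}, for operators with variable coefficients. We let the half-space move with time, and this makes a unique continuation theorem unnecessary.

Third, we do not look for a singular point. We take a time well before blowup and use \eqref{rate} to find a unit cube on which the rescaled velocity is not small, by the covering argument familiar from concentration-compactness \cite{Lions}. The limit is then nontrivial by Rellich's theorem. No limiting Navier--Stokes solution is constructed, and both domains are treated at once.

Besides textbook analysis, the classical facts above and \eqref{rate} with $r=5$, we quote only one linear estimate. Let $P$ be the Helmholtz projection and $S(t)$ the Stokes semigroup in $\Omega$. Then, for $f\in L_2(\Omega)\cap L_4(\Omega)$ and $t>0$,
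\begin{equation}\label{stokes}
\|S(t)Pf\|_{L_4(\Omega)}+t^{\frac12}\|\nabla S(t)Pf\|_{L_4(\Omega)}\le c\|f\|_{L_4(\Omega)}.
\end{equation}
For the half-space, see \cite{Ukai} and \cite{BM}.

\section{Proof of Theorem \ref{main}}

We write $B(x,r)$ for an open ball, $B(r)=B(0,r)$, $e_3=(0,0,1)$, and $\|\cdot\|_r$ for the norm of $L_r(\Omega)$. The letter $c$ denotes positive universal constants. The vorticity $\omega=\curl u$ of a smooth solution $u$ of \eqref{NS} satisfies
\begin{equation}\label{vort}
\partial_t\omega-\Delta\omega=\curl(u\times\omega),\qquad -\Delta u=\curl\omega.
\end{equation}
We begin with the two lemmas.

\begin{lemma}\label{reg}
There is a universal $\varepsilon>0$ with the following property. Let $B=B(x_0,4\rho)$, and let $u$ be a smooth solution of \eqref{NS} near $\overline B\times[t_0-\rho^2,t_0]$. Suppose that $\|u(\cdot,t)\|_{L_2(B)}\le A$ on this time interval and that
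\begin{equation}\label{small}
\frac1\rho\int_{t_0-\rho^2}^{t_0}\Big(\|u\|^2_{L_6(B)}+\|\omega\|^2_{L_2(B)}\Big)dt\le\varepsilon.
\end{equation}
Then $|\nabla^ku(x_0,t_0)|\le C(k,\rho,A)$ for all $k\ge0$.
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$ and $(x_0,t_0)=(0,0)$. Denote the integrand in \eqref{small} by $a(t)^2$, $a\ge0$. For a constant $0<\kappa\le1/\varepsilon$ to be fixed below, and for $r_0\in[3,4]$, put
$$r(t)=r_0-\kappa\int_{-1}^ta^2\,d\tau\in[2,4],\qquad \beta(t)=\int_{\partial B(r(t))}|\omega|^2dS.$$
In polar coordinates we see that $\int_3^4\beta(t)\,dr_0\le a(t)^2$. We can therefore choose $r_0$ so that $\int_{-1}^0\beta\,dt\le\varepsilon$. Let $\eta(x,t)=r(t)-|x|$ and, with all integrals taken over $B(r(t))$,
$$Y=\int\eta|\omega|^2dx,\qquad D=\int\eta|\nabla\omega|^2dx,\qquad Z=\int|\omega|^2dx\le a^2.$$
Multiply the first equation in \eqref{vort} by $2\eta\omega$ and integrate by parts. Since $\partial_t\eta=-\kappa a^2$ and
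$$-\int\nabla\eta\cdot\nabla|\omega|^2dx=\beta-\int\frac2{|x|}|\omega|^2dx\le\beta,$$
we obtain
\begin{equation}\label{ens}
Y'+2D+\kappa a^2Z\le\beta+cI,\qquad I=\int|u|\big(\eta|\omega||\nabla\omega|+|\omega|^2\big)dx.
\end{equation}

Two elementary inequalities control $I$. For $x\in B(r(t))$ let $d=\eta(x,t)/2$, so that $\eta\ge d$ on $B(x,d)$. By Green's formula, $u(x,t)$ differs from the mean of $u$ over $B(x,d)$ by at most $c\int_{B(x,d)}|x-y|^{-1}|\Delta u|\,dy$. As $|\Delta u|\le c|\nabla\omega|$, H\"older's inequality gives
\begin{equation}\label{point}
\begin{aligned}
|u(x,t)|&\le cd^{-\frac12}\|u\|_{L_6(B(x,d))}+cd^{\frac12}\|\nabla\omega\|_{L_2(B(x,d))}\\
&\le c\big(a\eta^{-\frac12}+D^{\frac12}\big).
\end{aligned}
\end{equation}
Next, multiply the identity $r\eta^{-1/2}=7\eta^{1/2}-2\dv(\eta^{1/2}x)$ by $|\omega|^2$ and integrate by parts. This gives the Hardy inequality
\begin{equation}\label{hardy}
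\int\eta^{-\frac12}|\omega|^2dx\le c\big(Z+(ZD)^{\frac12}\big).
\end{equation}
From \eqref{point}, \eqref{hardy} and $Z\le aZ^{1/2}$ we find
\begin{align*}
I&\le c\Big(a(ZD)^{\frac12}+a\int\eta^{-\frac12}|\omega|^2dx+Y^{\frac12}D+ZD^{\frac12}\Big)\\
&\le c\big(a(ZD)^{\frac12}+aZ+Y^{\frac12}D\big).
\end{align*}
By Young's inequality, \eqref{ens} becomes
$$Y'+D+\kappa a^2Z\le\beta+a^2+c_0\big(Y^{\frac12}D+a^2Z\big),$$
where $c_0\ge1$ does not depend on $\kappa$ or $\varepsilon$. Fix $\kappa=c_0$ and $\varepsilon=1/(11c_0^2)$. Then $Y'\le\beta+a^2$ whenever $Y\le11\varepsilon$. At some time in $[-1,-\frac12]$ we have $a^2\le2\varepsilon$, and so $Y\le8\varepsilon$. By continuity, $Y\le10\varepsilon$ from that time on. Since $\eta\ge1$ on $B(1)$,
\begin{equation}\label{ensbound}
\|\omega(\cdot,t)\|_{L_2(B(1))}\le1,\qquad -\tfrac12\le t\le0.
\end{equation}

The rest is Serrin's bootstrap \cite{Serrin}. Say that $f$ is controlled in $H^\sigma$ if $\sup_t\|\zeta f\|_{H^\sigma(\R^3)}\le C(\sigma,\zeta,A)$ for each $\zeta\in C_0^\infty(B(1)\times]-\frac12,0])$. Suppose that $\omega$ is controlled in $H^\sigma$, $\sigma\ge0$. The interior elliptic estimate for the second equation in \eqref{vort} controls $u$ in $H^{\sigma+1}$. Multiplication maps $H^{\sigma+1}\times H^\sigma$ boundedly into $H^{\sigma-1/2}$. Hence the first equation bounds $(\partial_t-\Delta)(\zeta\omega)$ in $H^{\sigma-3/2}$, uniformly in time. For $t\le1$, the operator $e^{t\Delta}:H^{\sigma-3/2}\to H^{\sigma+1/4}$ has norm at most $ct^{-7/8}$, which is integrable. So, by Duhamel's formula, $\omega$ is controlled in $H^{\sigma+1/4}$. Starting from \eqref{ensbound}, we control $u$ in every $H^\sigma$, and the Sobolev embedding finishes the proof.
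\end{proof}

\begin{lemma}\label{BU}
Let $\gamma$ be a smooth function on $[\tau_1,\tau_2]$ and let
$$G=\{(x,t):\ \tau_1\le t\le \tau_2,\ x_3>\gamma(t)\}.$$
Suppose that $\omega$, $\nabla\omega$ and $\nabla^2\omega$ are bounded and Lipschitz in $G$, and that
\begin{equation}\label{ineq}
|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)
\end{equation}
almost everywhere in $G$. If $\omega(\cdot,\tau_2)=0$, then $\omega=0$ in $G$.
\end{lemma}

\begin{proof}
The substitution $x\mapsto x+\gamma(t)e_3$ adds a bounded drift and reduces the lemma to $\gamma=0$. After reversing and shifting time, we have a function $W$ on $\R^3_+\times[1,b]$ with $W(\cdot,1)=0$ and
\begin{equation}\label{ineq2}
|\partial_tW+\Delta W|^2\le K(|W|^2+|\nabla W|^2).
\end{equation}
Put $N=2K+5$. By subdividing the time interval we may assume that $b-1\le1/N$. Given $\delta>0$, let $f(x,t)=\chi(x_3)W(x+\delta e_3,t)$, where $\chi$ is smooth, $\chi=1$ for $x_3\ge0$, and $\chi=0$ for $x_3\le-\delta/2$. Then $f$ is defined on $\R^3\times[1,b]$ and obeys \eqref{ineq2} for $x_3>0$. As $\delta$ is arbitrary, it suffices to show that $f=0$ for $x_3>0$.

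For $\mu\ge1$ let
$$g=-\frac{|x|^2}{4t}+\mu x_3\frac{(b-t)^2}{t}.$$
A direct computation gives
$$F:=\partial_tg-\Delta g-|\nabla g|^2=\frac3{2t}-2\mu x_3\frac{b-t}t-\mu^2\frac{(b-t)^4}{t^2}.$$
Define
$$\Phi=|\nabla f|^2+\tfrac12F|f|^2,\qquad E(t)=\int_{\R^3}\Phi e^gdx,\qquad X=\partial_t-\nabla g\cdot\nabla,$$
and split $\partial_tf+\Delta f=f_1+f_2$, where
$$f_1=\Delta f+\nabla g\cdot\nabla f-\tfrac12Ff,\qquad f_2=Xf+\tfrac12Ff.$$
Because $e^g$ has Gaussian decay, $E$ is Lipschitz and we may integrate by parts freely. One such integration gives $E'=\int(X\Phi+F\Phi)e^gdx$. Since $X\nabla f=\nabla Xf-\frac1{2t}\nabla f$, we have
$$X\Phi+F\Phi=2\nabla f:\nabla f_2+Ff\cdot f_2-\tfrac1t|\nabla f|^2+\tfrac12(XF)|f|^2-\tfrac12\nabla F\cdot\nabla|f|^2.$$
Integrating the first and last terms by parts, and using $\Delta F=0$, we get
$$E'=\int_{\R^3}\Big(-2f_1\cdot f_2-\tfrac1t|\nabla f|^2+\tfrac12\partial_tF\,|f|^2\Big)e^gdx.$$
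As $4f_1\cdot f_2\le|f_1+f_2|^2$ and $t\ge1$, it follows that
\begin{equation}\label{carleman}
(e^{Nt}E)'\ge e^{Nt}\int_{\R^3}\Psi e^gdx,
\end{equation}
where
$$\Psi=(N-1)|\nabla f|^2+\tfrac12(\partial_tF+NF)|f|^2-\tfrac12|\partial_tf+\Delta f|^2.$$

The function $e^{Nt}(b-t)$ is nonincreasing on $[1,b]$. So, for $x_3>0$, the two terms of $F$ that contain $\mu$ make a nonnegative contribution to $\partial_tF+NF$. There we have
$$\partial_tF+NF\ge\tfrac3{2t}\big(N-\tfrac1t\big)\ge\tfrac34(N-1),$$
and \eqref{ineq2} gives $\Psi\ge|f|^2$. For $x_3<0$ we use only the bound $|\Psi|e^g\le C\mu^2(1+|x|)e^{-|x|^2/8}$. Finally, $E(1)=0$, and $E(b)$ does not depend on $\mu$. Integration of \eqref{carleman} thus yields
$$\int_1^b\int_{\R^3_+}|f|^2\mu^{-2}e^g\,dxdt\le C$$
with $C$ independent of $\mu$. For $x_3>0$ and $t<b$, $\mu^{-2}e^g\to\infty$ as $\mu\to\infty$. By Fatou's lemma, $f=0$ there.
\end{proof}

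We turn to Theorem \ref{main}. If it fails, there are times $t_n\uparrow T$ with
$$M=\sup_n\|v(\cdot,t_n)\|_{L^{3,q}(\Omega)}<\infty.$$
Since $v(\cdot,t_n)\rightharpoonup v(\cdot,T)$ in $L_2$, reflexivity gives $v(\cdot,T)\in L^{3,q}(\Omega)$. For $-4\le t\le0$ put
$$u_n(x,t)=\lambda_nv(\lambda_nx,T+\lambda_n^2t),\qquad\lambda_n=\tfrac12\sqrt{T-t_n},\qquad\omega_n=\curl u_n.$$
The rescaling replaces $d_f(\alpha)$ by $\lambda_n^{-3}d_f(\alpha/\lambda_n)$. Hence \eqref{lorentz} shows that, for each $\alpha>0$,
\begin{equation}\label{ends}
d_{u_n(\cdot,-4)}(\alpha)\le C\alpha^{-3},\qquad \lim_{n\to\infty}d_{u_n(\cdot,0)}(\alpha)=0.
\end{equation}
Here and in Steps 1--3, $C$ depends only on $M$ and $q$. We extend all fields by zero outside $\Omega$, and we do not relabel subsequences.

\medskip
\noindent\emph{Step 1. The energy estimate.}
Write $u_n(\cdot,-4)=\phi_n+\psi_n$, where $\phi_n$ equals $u_n(\cdot,-4)$ on the set $\{|u_n(\cdot,-4)|\le1\}$ and vanishes elsewhere. By \eqref{ends},
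$$\|\phi_n\|_4^4\le C\int_0^1\alpha^3\alpha^{-3}d\alpha\le C,\qquad\|\psi_n\|_2^2\le C+C\int_1^\infty\alpha\,\alpha^{-3}d\alpha\le C.$$
Let $V_n=S(t+4)P\phi_n$ and $w_n=u_n-V_n$, so that $w_n(\cdot,-4)=P\psi_n$. By \eqref{stokes} and the Gagliardo--Nirenberg inequality,
$$\|V_n\|_4+(t+4)^{\frac12}\|\nabla V_n\|_4+(t+4)^{\frac38}\|V_n\|_\infty\le C.$$
The field $w_n$ solves the Stokes system with force $-u_n\cdot\nabla u_n$. For $t<0$ we may test it with $w_n$, which gives
$$\frac12\frac d{dt}\|w_n\|_2^2+\|\nabla w_n\|_2^2=\int_\Omega(u_n\cdot\nabla w_n)\cdot V_n\,dx.$$
Therefore
$$\frac d{dt}\|w_n\|_2^2+\|\nabla w_n\|_2^2\le2\|V_n\|_4^4+2\|V_n\|_\infty^2\|w_n\|_2^2.$$
Since $(t+4)^{-3/4}$ is integrable, Gronwall's lemma bounds $w_n$ in $L_\infty(-4,0;L_2)\cap L_2(-4,0;H^1_0)$.

Let $Q$ run over the unit cubes with vertices in $\mathbb Z^3$, and set
$$e_n(t)=\Big(\sum_Q\|u_n(\cdot,t)\|^4_{H^1(Q)}\Big)^{\frac12}.$$
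This function is continuous on $[-3,0[$, and $e_n\le c\|V_n\|^2_{W^1_4}+c\|w_n\|^2_{H^1}$. All that we retain from this step is
\begin{equation}\label{energy}
\int_{-3}^0e_n\,dt\le C,\qquad\sup_{x\in\R^3}\ \sup_{-3\le t<0}\|u_n(\cdot,t)\|_{L_2(B(x,4))}\le C.
\end{equation}

\medskip
\noindent\emph{Step 2. A nonzero limit at one time.}
Extend $e_n$ by zero outside $[-3,0[$. By \eqref{energy} and the weak type $(1,1)$ bound for the Hardy--Littlewood maximal function, there is $s_n\in[-2,-1]$ such that
\begin{equation}\label{good}
\int_{s_n-\tau}^{s_n+\tau}e_n\,dt\le C\tau\qquad\text{for all }\tau>0.
\end{equation}
In particular, $e_n(s_n)\le C$. The bound \eqref{rate} is scale-invariant. Using it with $r=5$, and then the Sobolev inequality on each cube, we find
$$c\le\|u_n(\cdot,s_n)\|_5^5\le Ce_n(s_n)^2\sup_Q\|u_n(\cdot,s_n)\|_{L_5(Q)}\le C.$$
So there is a cube $Q_n\subset\Omega$ with $\|u_n(\cdot,s_n)\|_{L_5(Q_n)}\ge1/C$. Translate $u_n$ by a lattice vector so that $Q_n=]0,1[^3$. This does not affect \eqref{ends}--\eqref{good}. The domain becomes $\{x_3>h_n\}$ with $-\infty\le h_n\le0$, where $h_n=-\infty$ if $\Omega=\R^3$.

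Along a subsequence, $h_n\to h\in[-\infty,0]$, $s_n\to s\in[-2,-1]$, and $u_n(\cdot,s_n)\rightharpoonup U$ in $H^1_{\rm loc}(\R^3)$. By Rellich's theorem the convergence is strong in $L_{5,\rm loc}(\R^3)$. Consequently,
\begin{equation}\label{U}
0\ne U\in L_5(\R^3),\qquad\dv U=0\ \text{ in }\R^3,\qquad U=0\ \text{ for }x_3<h.
\end{equation}
Fix a real number $\ell>h$. We shall prove that $\curl U=0$ for $x_3>\ell$.

\medskip
\noindent\emph{Step 3. Two regions of regularity.}
By the Sobolev inequality, for every $x$,
\begin{equation}\label{cubes}
\|u_n\|^2_{L_6(B(x,4))}+\|\omega_n\|^2_{L_2(B(x,4))}\le c_1\sum_{Q\cap B(x,4)\ne\emptyset}\|u_n\|^2_{H^1(Q)}\le ce_n,
\end{equation}
with $c_1$ universal. For $0<\rho\le\frac12$ with $\ell-5\rho>h$, let
$$G_1=\{x_3>\ell\}\times[s-\rho^2,s+\rho^2].$$
If $n$ is large and $(x_0,t_0)\in G_1$, then the closure of $B(x_0,4\rho)$ lies in $\{x_3>h_n\}$, and $[t_0-\rho^2,t_0]\subset[s_n-3\rho^2,s_n+3\rho^2]$. By \eqref{good} and \eqref{cubes}, the left side of \eqref{small} for $u_n$ is at most $C\rho$. Fix $\rho$ so that $C\rho\le\varepsilon$. Then Lemma \ref{reg} applies at every point of $G_1$.

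For the second region, let $m_n(Q)=\int_{-3}^0\|u_n\|^2_{H^1(Q)}dt$. Minkowski's inequality and \eqref{energy} give $\sum_Qm_n(Q)^2\le C$. Along a diagonal subsequence, $m_n(Q)\to m(Q)$ for every $Q$, and $\sum_Qm(Q)^2\le C$. Thus $m(Q)\to0$ as $Q$ goes to infinity, and there is $R>\max(5,\ell)$ such that
$$c_1\sum_{Q\cap B(x,4)\ne\emptyset}m(Q)\le\frac\varepsilon2\qquad\text{whenever }x_3>R.$$
Let
$$G_2=\{x_3>R\}\times[-2,0].$$
A bounded part of $G_2$ involves only finitely many cubes. So, by \eqref{cubes}, for large $n$ Lemma \ref{reg} applies with radius $\rho=1$ at all points of that part with $t_0<0$. The resulting bounds persist at $t=0$, because $u_n$ is weakly continuous in time.

In both regions the constant $A$ is supplied by \eqref{energy}. Hence there are constants $C_k$ such that, on each bounded subset of $G_1\cup G_2$ and for all sufficiently large $n$,
\begin{equation}\label{bounds}
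|\nabla^ku_n|\le C_k,\qquad k=0,1,\dots
\end{equation}
The constants $C_k$ depend neither on $n$ nor on the subset.

\medskip
\noindent\emph{Step 4. Conclusion.}
By \eqref{vort} and \eqref{bounds}, the derivatives $\partial_t\nabla^k\omega_n$ are bounded in the same sense, and $\omega_n$ satisfies \eqref{ineq} with a fixed constant. Thus the functions $\nabla^k\omega_n$ are uniformly Lipschitz; by weak continuity, this holds up to $t=0$. By the Arzel\`a--Ascoli theorem, a subsequence of $\omega_n$ converges locally uniformly in $G_1\cup G_2$, with all spatial derivatives, to a function $\omega$. This function and its spatial derivatives are bounded and Lipschitz. It satisfies \eqref{ineq}, since $\partial_t\omega_n\to\partial_t\omega$ weakly-$*$ in $L_\infty$ on bounded sets.

Because $s_n\to s$, we have $\omega(\cdot,s)=\curl U$ for $x_3>\ell$. By \eqref{ends}, $u_n(\cdot,0)\to0$ in measure. In view of \eqref{bounds}, it tends to zero in $L_{1,\rm loc}(\{x_3>R\})$. Therefore $\omega(\cdot,0)=0$ for $x_3>R$.

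Choose a smooth function $\gamma\ge\ell$ on $[s,0]$ with $\gamma(s)=\ell$ and $\gamma=R$ on $[s+\rho^2,0]$. The corresponding set $G$ lies in $G_1\cup G_2$, and Lemma \ref{BU} gives $\omega=0$ in $G$. At $t=s$ this says that $\curl U=0$ for $x_3>\ell$.

Since $\ell>h$ was arbitrary, $U=0$ for $x_3<h$, and $U\in H^1_{\rm loc}(\R^3)$, we conclude that $\curl U=0$ in all of $\R^3$. Being also divergence free, $U$ is harmonic. A harmonic function in $L_5(\R^3)$ vanishes, and this contradicts \eqref{U}. Theorem \ref{main} is proved. \hfill$\Box$

\end{document}
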